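\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\mr}{\mathrm}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}

\begin{document}

\title[The Hecke algebra isomorphism for classical groups]{A short proof of the Hecke algebra isomorphism for classical $p$-adic groups}
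\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a symplectic, (special) orthogonal, general (s)pin or unitary group over a non-archimedean local field, quasi-split or not. Aubert, Moussaoui and Solleveld showed that the endomorphism algebra of the progenerator of a Bernstein block of $G$ is isomorphic to the Hecke algebra of the corresponding Bernstein component of enhanced $L$-parameters, canonically up to inner automorphisms.

We give a short proof, from the same arithmetic input, in which neither algebra is computed. Both are placed in one crossed product. A comparison of divisors in rank one gives an inclusion, and a determinant shows that it is an equality. Canonicity comes down to an explicit coboundary. The theorem that the endomorphism algebra is an extended affine Hecke algebra is not used, and follows from the proof.
\end{abstract}

\maketitle

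\tableofcontents

\section*{Introduction}

Affine Hecke algebras occur on both sides of the local Langlands correspondence. They govern blocks of smooth representations of reductive $p$-adic groups, and they can also be attached to families of enhanced $L$-parameters. For classical groups, Aubert, Moussaoui and Solleveld \cite{AMS2} proved that the two constructions give the same algebra, in an essentially canonical way. The purpose of this paper is a short proof of that theorem.

Let $F$ be a non-archimedean local field whose residue field has $q_F$ elements. The connected classical groups are
\begin{itemize}
\item the symplectic groups $\mr{Sp}(V)$;
\item the groups $\mr{SO}(V)$ and $\mr{GSpin}(V)$ of a quadratic space $V$;
\item the unitary groups $\mr U(V)$ for a separable quadratic extension $E/F$.
\end{itemize}
None of them is required to be quasi-split, and outside the unitary case we put $E=F$. If $V$ is a quadratic space of even dimension, $G^+$ denotes $\mr O(V)$ or $\mr{GPin}(V)$. In all other cases $G^+=G$.

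An inertial class $\mf s$ for $G$ comes with a Levi subgroup $L$, a variety $T_{\mf s}$ of supercuspidal $L$-representations and a progenerator $\Pi$ of the associated block of $L$. For a parabolic subgroup $P$ with Levi factor $L$ one puts $\mc H(\mf s)=\End_G(I_P^G\Pi)$. On the Galois side, \cite{AMS1} attaches an extended affine Hecke algebra $\mc H(\mf s^\vee,q_F^{1/2})$ to each inertial class $\mf s^\vee$ of enhanced $L$-parameters.

The classes $\mf s$ and $\mf s^\vee$ are matched through the work of Arthur and M\oe glin. Like \cite{AMS2}, we take three things from that work: the parameters of supercuspidal representations, their reducibility points (Theorem \ref{thm:red}), and the Whittaker normalization in rank one (Paragraph \ref{par:Whittaker}). These have the same status here as there. In characteristic zero they rest on the endoscopic classification. In positive characteristic they are transported along close local fields, under \cite[Hypothesis 2.2]{AMS2}. Our own arguments do not depend on the characteristic. The following is the main result of \cite{AMS2}.

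\begin{thmintro}\label{thm:A}
\textup{(Aubert--Moussaoui--Solleveld, see Paragraph \ref{par:end})} \\
Let $G$ be a connected classical group, fix a Whittaker datum for its quasi-split inner form, and let $\mf s$ and $\mf s^\vee$ be matched.
\enuma{
\item The identification $\mc O(T_{\mf s^\vee})\cong\mc O(T_{\mf s})$ given by the parameters of supercuspidal representations extends to an algebra isomorphism
\[
\mc H(\mf s^\vee,q_F^{1/2})\cong\mc H(\mf s).
\]
\item The root systems of $\mf s$ and $\mf s^\vee$ are canonically in bijection.
\item The isomorphism is canonical up to conjugation by $\mc O(T_{\mf s})^\times$ and, if $G^+\neq G$, up to the action of $\mr{Out}(\mc G)=G^+/G$.
\item The same holds for $G^+$, with conjugation by $\mc O(T_{\mf s})^\times$ as the only ambiguity.
\item There is a canonical isomorphism from $\mc H(\mf s^\vee,q_F^{1/2})$ to its opposite algebra.
}
\end{thmintro}

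The proof in \cite{AMS2} finds presentations of both algebras and compares them. On the $p$-adic side it uses the structure theorems of Heiermann \cite{Hei2} and Solleveld \cite{Sol}, adapted to $G^+$, and the labels computed in \cite{Hei1}; see also \cite{Hei3}. On the Galois side it determines centralizers of inertia and rescales their roots. That leads to six types of factors, and to a separate calculation for unramified unitary groups. For canonicity it classifies automorphisms and follows them through Lusztig's reduction theorem.

We need none of these steps. The case distinctions come from root lengths, base points and labels, and these affect the algebra only through certain rational functions $c_\alpha$. The divisor of $c_\alpha$ is given by one formula for all groups (Lemma \ref{lem:Galois}), which says that $c_\alpha$ is a normalizing factor for the standard intertwining operators. Let $\mc N$ be the stabilizer of $(L,T_{\mf s})$ in $G$. Any extension of $\Pi$ to $\mc N$ then yields operators $r_w$ that multiply like the group $\mc N/L$.

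\begin{thmintro}\label{thm:B}
\textup{(see Theorem \ref{thm:iso})} \\
The isomorphisms as in Theorem \ref{thm:A}.a are precisely the maps $fw\mapsto fr_w$, for those extensions of $\Pi$ to $\mc N$ whose rank one operators equal $1$ along the poles of the $c_\alpha$.
\end{thmintro}

What remains is to build an extension from a wreath product and to adjust a few signs.

Several ideas are borrowed. The embedding of an affine Hecke algebra in a crossed product is due to Lusztig \cite{Lus2}, and its description by zeros and poles to Ginzburg, Kapranov and Vasserot \cite{GKV}. From Heiermann \cite{Hei2} we take the plan to study $\mc H(\mf s)$ with rational intertwining operators, to remove their poles by a correction in rank one, and to use generic constituents for the general linear factors. Combining normalized operators with an extension to a normalizer is familiar from \cite{Art}. For generic blocks of quasi-split groups, Whittaker normalizations of Hecke algebras appear in \cite{OpSo}, and a comparison with the Galois side through Plancherel measures in \cite{HSX}. Our contribution is the route through Theorem \ref{thm:B}, on which no quadratic or braid relation in $\mc H(\mf s)$ has to be checked.

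Section \ref{sec:setup} fixes the notation and treats the Galois side. Section \ref{sec:int} treats the $p$-adic side, and Section \ref{sec:comp} contains the proofs of the two theorems. All families of groups are handled together.

\section{Classical groups and their $L$-parameters}\label{sec:setup}

\subsection{Bernstein components and reducibility points} \
\label{par:setup}

From now on $G$ is either a connected classical group or one of the groups $G^+$. A Levi subgroup is the stabilizer of the summands in a decomposition
\[
V=V_0\perp(V_1\oplus V_{-1})\perp\dots\perp(V_k\oplus V_{-k}),
\]
where $V_i$ and $V_{-i}$ are totally isotropic of dimension $d_i$, and $V_0$ is not a split quadratic plane. It has the form
\[
L=G_0\times\GL(V_1)\times\dots\times\GL(V_k),
\]
with $G_0$ the group of the same kind for $V_0$; for general spin groups see \cite[\S 2]{AsSh}. We write $L^+$ for the corresponding subgroup of $G^+$.

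Let $T=T_{\mf s}$ be an orbit of irreducible supercuspidal representations under the group $X_\nr(L)$ of unramified characters. We write its points as $\sigma=\sigma_0\boxtimes\rho_1\boxtimes\dots\boxtimes\rho_k$, and we put
\[
A=\mc O(T),\qquad K=\C(T),\qquad \rho_{-i}=\bar\rho_i^{\,\vee}\otimes(\omega\circ\det).
\]
The bar is conjugation for $E/F$. For general (s)pin groups $\omega$ is the character by which the central $F^\times$ acts on $\sigma_0$, and otherwise $\omega=1$. Let $\mc N$ be the stabilizer of $T$ in $N_G(L)$. The group $W=\mc N/L$ consists of signed permutations of the $V_i$ and acts faithfully on $T$.

Let $L^1=G_0^1\times\prod_i\GL(V_i)^1$ be the subgroup on which the determinants and, for general (s)pin groups, the spinor norm are units. Each factor has cyclic quotient in the corresponding factor of $L$, so $\sigma|_{L^1}$ is multiplicity-free. For an irreducible constituent $\sigma^1$ we set $\Pi=\ind_{L^1}^L\sigma^1$. By Clifford theory for the compact representation $\sigma^1$, this is a progenerator of the block of $T$, with $\End_L(\Pi)=A$ and with fibre $\sigma$ at $\sigma\in T$, see \cite[\S 1.6]{Roc}. Line bundles on $T$ are trivial. Hence, up to isomorphism, $\Pi$ is the only finitely generated projective object of its block such that
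\begin{equation}\label{eq:rank}
\dim\Hom_L(\Pi,\sigma)=1 .
\end{equation}

Let $e_1,\dots,e_k$ be the standard basis of $\R^k$, and put $e_{-i}=-e_i$. The vectors $e_i$ and $e_i-e_j$ with $j\neq\pm i$ form a root system $\Sigma$. Each $\alpha\in\Sigma$ gives a reflection $s_\alpha$, a unipotent group $U_\alpha$ belonging to the positive multiples of $\alpha$, and the centralizer $M_\alpha\subset G$ of the connected kernel of $\alpha$ in the split centre of $L$. We allow $U_\alpha=1$, which happens for $\alpha=e_i$ if $V$ is quadratic, $V_0=0$ and $d_i=1$. Parabolic subgroups $Q$ with Levi factor $L$ are always taken together with a positive system $\Sigma(Q)\subset\Sigma$ that defines them. With normalized induction we put
\[
I_Q=I_Q^G(\Pi),\qquad I_\alpha=I_{LU_\alpha}^{M_\alpha}(\Pi),\qquad I_\alpha(\sigma)=I_{LU_\alpha}^{M_\alpha}(\sigma).
\]
We fix one such subgroup $P$, and then $\mc H(\mf s)=\End_G(I_P)$.

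The hypothesis that $\mf s$ and $\mf s^\vee$ are matched means the following. The parametrization of Arthur and M\oe glin for $G_0$ and the local Langlands correspondence for the $\GL(V_i)$ give a bijection $\sigma\mapsto(\phi_\sigma,\epsilon_\sigma)$ from $T$ to $T_{\mf s^\vee}$. It commutes with unramified twists and with signed permutations, it identifies $W$ with $W_{\mf s^\vee}$, and unitary representations correspond to bounded parameters. We treat it as an identity. If $G\neq G^+$, it is only determined up to $\mr{Out}(\mc G)$.

In the standard representation of $G^\vee$ we have
\[
\phi_\sigma|_{\mb W_E\times\SL_2(\C)}=\phi_0\oplus\bigoplus\nolimits_{i=1}^k(\tau_i\oplus\tau_{-i}).
\]
Here $\phi_0$ is the discrete parameter of $\sigma_0$ and $\tau_i$ is the irreducible $\mb W_E$-representation attached to $\rho_i$. The space carries a bilinear form with a sign $\pm1$, and so does $\tau_i$ if $\tau_i\cong\tau_{-i}$ \cite[\S 3]{GGP}. Let $P_a$ be the irreducible representation of $\SL_2(\C)$ of dimension $a$. For unitary $\sigma\in T$ we define
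\[
x_\alpha(\sigma)=\begin{cases}
1 & \alpha=e_i-e_j \text{ and } \tau_i\cong\tau_j,\\
(a+1)/2 & \alpha=e_i \text{ and $a\geq 1$ is maximal with } \tau_i\otimes P_a\subset\phi_0,\\
1/2 & \alpha=e_i,\ \tau_i\cong\tau_{-i},\ \tau_i\not\subset\phi_0|_{\mb W_E},\ \mr{sgn}(\tau_i)\neq\mr{sgn}(\phi_\sigma),\\
0 & \text{otherwise.}
\end{cases}
\]
For $y\in\R^k$ let $\nu^y$ be the character $\prod_i|\det_{V_i}|_E^{y_i}$ of $L$.

\begin{thm}\label{thm:red}
\textup{[Bernstein--Zelevinsky, M\oe glin]} \\
Let $G$ be connected, let $\sigma\in T$ be unitary and suppose that $\langle\alpha,y\rangle>0$. Then $I_\alpha(\sigma\otimes\nu^y)$ is reducible if and only if $\langle\alpha,y\rangle=x_\alpha(\sigma)$.
\end{thm}

For $\alpha=e_i-e_j$ this is \cite[Proposition 1.11]{Zel}. For $\alpha=e_i$ it is part of the parametrization of supercuspidal representations \cite[\S 3]{Moe2}; see also \cite[Proposition 3.2]{Xu}.

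Suppose that $f\in K^\times$ is invariant under $X_\nr(M_\alpha)$. For unitary $\sigma$, the value $f(\sigma\otimes\nu^y)$ is a meromorphic function of $x=\langle\alpha,y\rangle$, and we write $\dv_\sigma(f)$ for its divisor on $\R$. These real lines cover $T/X_\nr(M_\alpha)\cong\C^\times$, so the $\dv_\sigma(f)$ determine $f$ up to $A^\times$.

\subsection{The Hecke algebra on the Galois side} \
\label{par:Galois}

We recall the definition from \cite[\S 3.2--3.3]{AMS1}, with $z=q_F^{1/2}$. It involves a bounded base point of $T$, a reduced root system $R$ of characters $\theta_\beta$ of $T$, and $W$-invariant labels $\lambda(\beta)>0$ and $\lambda^*(\beta)$. We put $\lambda^*(\beta)=\lambda(\beta)$ if $\beta^\vee\notin 2X_*(T)$. Every $\beta\in R$ lies over a unique $\alpha\in\Sigma$, in the sense that $s_\beta=s_\alpha$ and
\[
\theta_\beta(\sigma\otimes\nu^y)=\theta_\beta(\sigma)\,q_F^{m\langle\alpha,y\rangle}\qquad\text{for some } m>0 .
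\]
The roots over $\Sigma(P)$ are the positive ones, and $W=W(R)\rtimes\Gamma$ with $\Gamma$ their stabilizer. Then
\[
\mc H(\mf s^\vee):=\mc H(\mf s^\vee,z)
\]
is the crossed product of $\Gamma$ with the affine Hecke algebra of these data. (The 2-cocycle allowed in \cite{AMS1} does not occur. The enhancement only involves $\phi_0$, and in the full similitude or isometry group every signed permutation has a representative that is the identity on $\phi_0$.)

If $\beta\in R$ lies over $\alpha$ and has labels $\lambda,\lambda^*$, we put
\begin{equation}\label{eq:c}
c_\alpha=z^{\lambda}\,\frac{(1-z^{-\lambda-\lambda^*}\theta_\beta)(1+z^{-\lambda+\lambda^*}\theta_\beta)}{(1-\theta_\beta)(1+\theta_\beta)} .
\end{equation}
For the other $\alpha\in\Sigma$ we put $c_\alpha=1$. By \cite[\S 5]{Lus2}, $\mc H(\mf s^\vee)$ is the subalgebra of $K\rtimes W$ generated by $A$, $\Gamma$ and the elements
\begin{equation}\label{eq:gen}
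N_{s_\beta}=z^{\lambda(\beta)}+c_\alpha(s_\alpha-1),\qquad\beta\in R\text{ simple}.
\end{equation}
Expanding a reduced expression, we see that its standard $A$-basis satisfies
\begin{equation}\label{eq:Nw}
N_w\in c_w w+\sum_{\ell(v)<\ell(w)}Kv,\qquad\text{where } c_w=\prod_{\alpha\in\Sigma(P)\setminus w\Sigma(P)}c_\alpha .
\end{equation}

The labels are defined so that the algebra reduces at every bounded parameter to Lusztig's graded Hecke algebra \cite[Proposition 3.14]{AMS1}. Explicitly, let $\sigma$ be unitary, and let $\mf g_\gamma$ be the weight spaces of $Z(L^\vee)^{\mb W_F,\circ}$ in the Lie algebra of $Z_{G^\vee}(\phi_\sigma(\mb W_F))$. Then $\mf g_\alpha\oplus\mf g_{2\alpha}\neq0$ if and only if there is a $\beta\in R$ over $\alpha$ with $\theta_\beta(\sigma)=\pm1$ and $\lambda\pm\lambda^*\neq0$. In that case
\begin{equation}\label{eq:labels}
(\lambda\pm\lambda^*)/m=\kappa/l .
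\end{equation}
Here $l\in\{1,2\}$ is minimal with $\mf g_{l\alpha}\neq0$, and $\kappa$ is the parameter from \cite[\S 2]{Lus1}: the largest irreducible $\SL_2(\C)$-summand of $\mf g_\alpha\oplus\mf g_{2\alpha}$ has dimension $\kappa-1$. We will never need to know $R$, $m$, $\lambda$ or $\lambda^*$.

\begin{lem}\label{lem:Galois}
For all $\alpha\in\Sigma$ and all unitary $\sigma\in T$ we have $\dv_\sigma(c_\alpha)=[x_\alpha(\sigma)]-[0]$.
\end{lem}
\begin{proof}
By \eqref{eq:c} and \eqref{eq:labels}, the divisor is $[\kappa/2l]-[0]$ if $\mf g_\alpha\oplus\mf g_{2\alpha}\neq0$, and zero otherwise. Up to central scalars, the Lie algebra consists of the skew-adjoint $\mb W_E$-endomorphisms of $\phi_\sigma$ \cite[\S 4 and Theorem 8.1]{GGP}. Hence
\[
\mf g_{e_i-e_j}\cong\Hom_{\mb W_E}(\tau_j,\tau_i),\qquad
\mf g_{e_i}\cong\Hom_{\mb W_E}(\phi_0,\tau_i)\cong\bigoplus\nolimits_{\tau_i\otimes P_a\subset\phi_0}P_a .
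\]
The only other nonzero weights that can occur are the $2e_i$. The space $\mf g_{2e_i}$ is a line if the isometries of $\tau_i\oplus\tau_{-i}$ that commute with $\mb W_E$ form $\mr{Sp}_2(\C)$, and it is zero otherwise. The first case means that $\tau_i\cong\tau_{-i}$ and $\mr{sgn}(\tau_i)\neq\mr{sgn}(\phi_\sigma)$. So $(\kappa,l)$ equals $(2,1)$, $(a+1,1)$ and $(2,2)$ in the first three cases of the definition of $x_\alpha(\sigma)$, and $\mf g_\alpha\oplus\mf g_{2\alpha}=0$ in the last.
\end{proof}

\section{Intertwining operators}\label{sec:int}

\subsection{Normalization by the functions \texorpdfstring{$c_\alpha$}{c}} \

Choose lattices in the $V_i$, such that those in $V_i$ and $V_{-i}$ are dual. The elements of $\mc N$ that permute them form a subgroup $\mc N_0$ which maps onto $W$. Conjugation by $\mc N_0\cap L$ preserves the Haar measures of each $U_\alpha$, and this subgroup has finite index. So we can choose Haar measures on the $U_\alpha$ that are permuted by $\mc N_0$. We use the following classical facts, for connected $G$.
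\begin{enumerate}[(J1)]
\item The integral $(J_{Q'|Q}\varphi)(g)=\int_{U_{Q'}\cap\overline U_Q}\varphi(ug)\,\mr du$ continues rationally to a $K$-linear $G$-map $K\otimes_AI_Q\to K\otimes_AI_{Q'}$. Let $J_\alpha\colon K\otimes_AI_{-\alpha}\to K\otimes_AI_\alpha$ be this operator for $M_\alpha$. Then $J_{Q'|Q}$ is the product, along a minimal gallery, of operators induced from the $J_\alpha$ with $\alpha\in\Sigma(Q')\setminus\Sigma(Q)$ \cite[IV.1, IV.3]{Wal}.
\item Both $J_\alpha J_{-\alpha}$ and $J_{-\alpha}J_\alpha$ are multiplication by one function $j_\alpha\in K^\times$. It is invariant under $X_\nr(M_\alpha)$ and nonnegative at unitary points. Harish-Chandra's function $\mu^\alpha$ is a constant multiple of $j_\alpha^{-1}$ \cite[IV.3, V.2]{Wal}.
\item Let $\sigma$ be unitary. If $I_\alpha(\sigma\otimes\nu^y)$ is reducible for some $x=\langle\alpha,y\rangle>0$, then $\dv_\sigma(j_\alpha)=[x]+[-x]-2[0]$. Otherwise $\dv_\sigma(j_\alpha)=0$. See \cite[\S 5.4.2]{Sil1} and \cite[\S 1]{Sil2}.
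\end{enumerate}
A representation parabolically induced to $G^+$ restricts to a sum of one or two such representations of the connected group, and the integrals are the same. Hence (J1) and (J2) hold for $G^+$ as well, and $j_\alpha$ can be computed on any constituent of the restriction of $\sigma$ to the connected Levi subgroup. We call an operator \emph{regular} if it maps $I_Q$ to $I_{Q'}$, and likewise for $M_\alpha$.

\begin{lem}\label{lem:j}
For every $\alpha\in\Sigma$, the quotient $j_\alpha/(c_\alpha c_{-\alpha})$ is a positive constant.
\end{lem}
\begin{proof}
The function $c_{-\alpha}$ arises from $c_\alpha$ by inverting $\theta_\beta$. By Lemma \ref{lem:Galois}, (J3) and Theorem \ref{thm:red},
\[
\dv_\sigma(c_\alpha c_{-\alpha})=[x_\alpha(\sigma)]+[-x_\alpha(\sigma)]-2[0]=\dv_\sigma(j_\alpha)
\]
for all unitary $\sigma$. So the quotient lies in $A^\times$, and it is a scalar times a character of $T$. It is positive at unitary points, since there $c_{-\alpha}=\overline{c_\alpha}$. Hence it is constant.
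\end{proof}

These constants are invariant under $W$ and under $\alpha\mapsto-\alpha$. So we can rescale the measures, keeping their $\mc N_0$-invariance, to achieve
\begin{equation}\label{eq:j}
j_\alpha=c_\alpha c_{-\alpha}.
\end{equation}
Put $J^0_{Q'|Q}=J_{Q'|Q}\prod_{\alpha\in\Sigma(Q')\setminus\Sigma(Q)}c_\alpha^{-1}$. For these operators, crossing a hyperplane and returning gives the identity. By (J1) and induction on the distance from $Q'$ to $Q''$ we get $J^0_{Q''|Q'}J^0_{Q'|Q}=J^0_{Q''|Q}$ for all $Q,Q',Q''$.

By an \emph{extension} we mean a representation of $\mc N$ on the space of $\Pi$ that extends the action of $L$. Suppose that one is given; they will be constructed in Section \ref{sec:comp}. As $\End_L(\Pi)=A$, the other extensions are the $n\mapsto u_{nL}\Pi(n)$, for the 1-cocycles $u\colon W\to A^\times$. For $w\in W$, represented by $n\in\mc N_0$, we define
\[
\eta_w\colon I_Q\to I_{wQ},\qquad(\eta_w\varphi)(g)=\Pi(n)\varphi(n^{-1}g).
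\]
This does not depend on $n$, because modular characters are trivial on $\mc N_0\cap L$. We have $\eta_v\eta_w=\eta_{vw}$ and $\eta_wJ^0_{Q'|Q}=J^0_{wQ'|wQ}\eta_w$. Therefore the operators
\[
r_w=J^0_{P|wP}\,\eta_w=c_w^{-1}J_{P|wP}\,\eta_w
\]
satisfy $r_vr_w=r_{vw}$ and $r_wf=w(f)r_w$ for $f\in K$. We obtain an algebra homomorphism
\begin{equation}\label{eq:Phi}
\Phi\colon K\rtimes W\to\End_G(K\otimes_AI_P),\qquad fw\mapsto fr_w .
\end{equation}
It depends only on the extension. Indeed, other lattices or measures multiply the $r_w$ by positive constants, which form a character of the finite group $W$ and so are 1. Twisting the extension by a cocycle $u$ replaces $r_w$ by $u_wr_w$.

If $s_\alpha\in W$, the same construction in $M_\alpha$ gives an involution $r_\alpha=c_\alpha^{-1}J_\alpha\eta_{s_\alpha}$ of $K\otimes_AI_\alpha$. The map $\varphi\mapsto\Pi(n)\varphi(n^{-1}\cdot n)$ from $I_\alpha$ to $I_{w\alpha}$ carries $r_\alpha$ to $r_{w\alpha}$.

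\subsection{A triangular basis and the rank one case} \

\begin{lem}\label{lem:basis}
For a suitable total order $\prec$ on $W$, the left $A$-module $\Hom_G(I_P,I_Q)$ has a basis
\[
h_w\in J_{Q|wP}\,\eta_w+\sum\nolimits_{v\prec w}K\,J_{Q|vP}\,\eta_v\qquad(w\in W).
\]
If $Q=P$, we may take $1$ as the smallest element. The same holds in each $M_\alpha$.
\end{lem}
\begin{proof}
By Frobenius reciprocity this module is $\Hom_L((I_P)_{U_Q},\Pi)$, with the normalized Jacquet module. Number the double cosets $C_1,C_2,\ldots$ in $P\backslash G/Q$ so that each $C_1\cup\dots\cup C_p$ is closed, with $C_1=P$ if $Q=P$. Let $I^p$ be the Jacquet module of the space of $\varphi\in I_P$ that vanish on $C_1,\dots,C_{p-1}$.

We apply the geometric lemma \cite[2.12 and 5.2]{BeZe} to the cuspidal representation $\Pi$. It also covers $G^+$, for which $P\backslash G^+$ consists of one or two flag varieties of the connected group. It says that $I^p/I^{p+1}$ vanishes unless $C_p=Pn^{-1}Q$ with $n\in N_G(L)$, and that in the latter case integration over $P\backslash C_p$ identifies it with the conjugate of $\Pi$ by $n$. All these subquotients are projective, so the filtration splits. Those in the block of $\Pi$ are indexed by $W$, which we order accordingly.

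Let $w\in W$ belong to $C_p$, and consider the $L$-map
\[
\Lambda_w\colon(I_P)_{U_Q}\to K\otimes_A\Pi,\qquad\varphi\mapsto(J_{Q|wP}\,\eta_w\varphi)(1).
\]
On $I^p$ it is $\Pi(n)$ applied to the integral over $P\backslash C_p$, which there has compact support. So it induces an isomorphism $I^p/I^{p+1}\to\Pi$. Using the splitting, extend $\Lambda_w|_{I^p}$ to an $L$-map $h_w\colon(I_P)_{U_Q}\to\Pi$. Since $\End_L(\Pi)=A$, the $h_w$ form an $A$-basis. Since $\Hom_L(\Pi,K\otimes_A\Pi)=K$, the $\Lambda_v$ with $v\prec w$ form a $K$-basis of the $L$-maps to $K\otimes_A\Pi$ that vanish on $I^p$. One of those maps is $h_w-\Lambda_w$.
\end{proof}

For $s=s_\alpha\in W$, we call the connected components of the fixed locus $T^s$ the \emph{walls} of $s$. Each wall is an orbit of $X_\nr(M_\alpha)$ and contains unitary points. By Lemma \ref{lem:Galois}, along a wall $c_\alpha$ is either invertible or has a simple pole.

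\begin{lem}\label{lem:one}
\enuma{
\item If $c_\alpha=1$, then $J_\alpha$ is an isomorphism $I_{-\alpha}\to I_\alpha$.
\item Let $s_\alpha\in W$ and let $Z$ be one of its walls. At every $\sigma\in Z$, $r_\alpha$ specializes to an involution $r_\alpha(\sigma)$ of $I_\alpha(\sigma)$. If $c_\alpha$ has a pole along $Z$, this is a sign that depends only on $Z$. Otherwise it is not scalar.
\item For $s_\alpha\in W$, the operator $c_\alpha(r_\alpha-1)$ is regular if and only if all the signs in part \textup{(b)} are $+1$.
}
\end{lem}
\begin{proof}
If $s_\alpha\notin W$, then Lemma \ref{lem:basis} for $M_\alpha$ says that $J_\alpha$ and $J_{-\alpha}$ are regular, and (a) follows from \eqref{eq:j}.

Suppose that $s=s_\alpha\in W$. By Lemma \ref{lem:basis}, $\End_{M_\alpha}(I_\alpha)$ has an $A$-basis $\{1,h\}$ with $h=c_\alpha r_\alpha+b$ and $b\in K$. Since $(c_\alpha r_\alpha)^2=j_\alpha$, we have for $f\in A$:
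\[
hf=s(f)h+b\,(f-s(f)),\qquad h^2=(b+s(b))\,h+j_\alpha-b\,s(b).
\]
All coefficients on the right must lie in $A$. The functions $f-s(f)$ generate the ideal of the smooth subvariety $T^s$, so the poles of $b$ are simple and lie along walls of $s$. From $c_\alpha s(c_\alpha)-b\,s(b)\in A$ we then see that $b$ and $c_\alpha$ have the same poles.

If $c_\alpha=1$, it follows that $J_\alpha\eta_s=h-b$ is regular. The same holds for $-\alpha$, which proves (a).

Now write $r_\alpha=c_\alpha^{-1}h-b/c_\alpha$. This has no pole along $Z$, so it specializes to an involution at each $\sigma\in Z$. If $Z$ is a pole of $c_\alpha$, that involution is the scalar $-(b/c_\alpha)(\sigma)$, which must be a sign and hence is constant on $Z$. Otherwise it is a nonzero multiple of $J_\alpha\eta_s$. That operator is not scalar, because it sends some function supported in the cell of $s$ to a function that is nonzero at $1$. This proves (b).

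Finally, $c_\alpha(r_\alpha-1)=h-(b+c_\alpha)$ is regular if and only if $b+c_\alpha\in A$. This means that $-b/c_\alpha=1$ along each pole of $c_\alpha$.
\end{proof}

\section{Comparison of the two Hecke algebras}\label{sec:comp}

We call an extension \emph{positive} if, for all $s_\alpha\in W$, all the signs in Lemma \ref{lem:one}.b are $+1$.

\begin{thm}\label{thm:iso}
\enuma{
\item For a positive extension, the map $\Phi$ from \eqref{eq:Phi} restricts to an isomorphism $\mc H(\mf s^\vee)\to\mc H(\mf s)$.
\item Every isomorphism $\mc H(\mf s^\vee)\to\mc H(\mf s)$ that is the identity on $A$ arises in this way.
}
\end{thm}
\begin{proof}
(a) By Lemma \ref{lem:basis} the $r_w$ are linearly independent over $K$, and $\mc H(\mf s)$ is the algebra of regular elements of $\bigoplus_wKr_w$. If $Q$ and $P$ define the same positive system in $R$, then $c_\alpha=1$ for all $\alpha$ that separate them. By (J1) and Lemma \ref{lem:one}.a, $J^0_{Q|P}$ is then an isomorphism $I_P\to I_Q$. In particular $r_w$ is regular for $w\in\Gamma$.

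Let $\beta\in R$ be simple and lie over $\alpha$. Then $\alpha^\perp$ bounds the positive chamber of $R$, so we can choose $Q$ as above with $\alpha$ simple in $\Sigma(Q)$. We have
\begin{equation}\label{eq:induced}
r_{s_\alpha}=J^0_{P|Q}\,\big(J^0_{Q|s_\alpha Q}\,\eta_{s_\alpha}\big)\,J^0_{Q|P},
\end{equation}
and the middle factor is parabolically induced from $r_\alpha$. By Lemma \ref{lem:one}.c, $\Phi$ maps the generator \eqref{eq:gen} to a regular operator. Hence $\Phi(\mc H(\mf s^\vee))\subset\mc H(\mf s)$.

Consider the matrix that expresses the $\Phi(N_w)$ in the basis $(h_w)$ of $\mc H(\mf s)$. Its entries lie in $A$. By \eqref{eq:Nw} and Lemma \ref{lem:basis}, each of the two families is obtained from $(c_wr_w)_{w\in W}$ by a matrix over $K$ that is unitriangular for some order on $W$. So our matrix has determinant 1, and the $\Phi(N_w)$ form an $A$-basis of $\mc H(\mf s)$.

(b) We show below, independently of this part, that a positive extension exists. Any other isomorphism is then $\Phi\circ\psi$, with $\psi$ an automorphism of $\mc H(\mf s^\vee)$ that fixes $A$ pointwise. Inverting the nonzero elements of $A^W$, we extend $\psi$ to $K\rtimes W$. As $W$ acts faithfully on $K$, we have $\psi(w)=u_ww$ for a cocycle $u\colon W\to K^\times$. By \eqref{eq:Nw}, $u_w$ is the coefficient of $N_w$ in $\psi(N_w)$, so it lies in $A$. It is a unit because $u_w\,w(u_{w^{-1}})=1$. Thus $\Phi\circ\psi$ comes from the extension twisted by $u$.

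For simple $\beta$ over $\alpha$ we have $\psi(N_{s_\beta})-u_{s_\alpha}N_{s_\beta}=(u_{s_\alpha}-1)(c_\alpha-z^{\lambda(\beta)})\in A$. So $u_{s_\alpha}=1$ along the poles of $c_\alpha$. Every root in $R$ is conjugate to a simple one, so the twisted extension is positive.
\end{proof}

\subsection{Extending the cuspidal progenerator} \
\label{par:ext}

In this paragraph and the next we assume:
\begin{equation}\label{eq:star}
G=G^+,\quad\text{or}\quad L\neq L^+\text{ and the members of $T$ extend to }L^+ .
\end{equation}
We renumber the $V_i$, allowing $i$ and $-i$ to be interchanged, and we choose a unitary base point $\sigma\in T$, so that $\{1,\dots,k\}$ is divided into intervals with the following properties.
\begin{itemize}
\item Within an interval all $\rho_i$ are equal.
\item For $i$ and $j$ in different intervals, $\rho_i$ is not an unramified twist of $\rho_j$ or $\rho_{-j}$.
\item If $\rho_{-i}$ is an unramified twist of $\rho_i$, then $\rho_{-i}\cong\rho_i$. We call such an interval \emph{self-dual}, and we number it so that $\Sigma(P)$ induces the standard positive system on it.
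\end{itemize}

\begin{lem}\label{lem:ext}
The group $W$ is generated by the permutations of the intervals and the sign changes in the self-dual intervals. It acts trivially on the unramified twists of $\sigma_0$. The representation $\Pi$ has an extension.
\end{lem}
\begin{proof}
Here a permutation of an interval means a permutation of its elements. By the choice of the intervals, $W$ is contained in the group described. We construct representatives for that group and let them act on $\sigma^1$.

Choose bases of the lattices in the $V_i$, and use them to identify the $V_i$ in one interval. The permutations are represented by permutation matrices in $\GL(V_1\oplus\dots\oplus V_k)$. Let $g^\dagger=D\bar g^{-T}D^{-1}$, where $D$ is antidiagonal with alternating entries $\pm1$. This automorphism of $\GL(V_i)$ fixes a Whittaker datum. By uniqueness of Whittaker functionals \cite{GeKa}, exactly one constituent $\rho_i^1$ of $\rho_i|_{\GL(V_i)^1}$ is generic for it. We take $\sigma^1=\sigma_0^1\boxtimes\rho_1^1\boxtimes\dots\boxtimes\rho_k^1$, with any constituent $\sigma_0^1$ of $\sigma_0|_{G_0^1}$.

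Let $i$ lie in a self-dual interval. Let $\dot s_i$ be an isometry of $V_i\oplus V_{-i}$ that interchanges the two lattices and induces $\dagger$. For general (s)pin groups we lift it to the Clifford group of $V_i\oplus V_{-i}$, with a unit as spinor norm. The lift has parity $d_i$ and conjugates $g\in\GL(V_i)$ to the product of $g^\dagger$ and the central element $\det(g)$. In all cases $g\mapsto\omega(\det g)\rho_i(g^\dagger)$ is isomorphic to $\rho_{-i}\cong\rho_i$ \cite{GeKa}. Comparing generic constituents, we obtain an isomorphism $\Xi_i$ from $\rho_i^1$ to $g\mapsto\omega(\det g)\rho_i^1(g^\dagger)$.

Homogeneous elements of the Clifford algebras of two orthogonal subspaces commute, unless both are odd, in which case they anticommute. Odd elements only appear below if $d_i$ is odd for some self-dual interval. Then $\omega^{d_i}$ is the square of the central character of $\rho_i$, so $\omega(-1)=1$. Hence these signs act trivially on $\sigma^1$, and we may ignore them.

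If $\dot s_i\in G$, we put $n_i=\dot s_i$ and let it act by $\Xi_i$ on the $i$-th factor of $\sigma^1$. Otherwise $G$ is $\mr{SO}(V)$ or $\mr{GSpin}(V)$ and $d_i$ is odd. There is an odd element $g_0$ of the orthogonal or Clifford group of $V_0$ that fixes the class of $\sigma_0$. This follows from \eqref{eq:star} if $\dim V$ is even, and if $\dim V$ is odd we can take $g_0$ to centralize $G_0$. After multiplying $g_0$ by an element of $G_0$, it fixes the class of $\sigma_0^1$, with an intertwiner $\Xi_0$. We use the same $g_0$ and $\Xi_0$ for all $i$. Put $n_i=g_0\dot s_i\zeta_i$ and let it act by $\Xi_0\otimes\Xi_i$. Here $\zeta_i=1$ for $\mr{SO}(V)$. For $\mr{GSpin}(V)$ we choose $\zeta_i\in F^\times Z(\GL(V_i))$ so that the spinor norm of $n_i$ is a unit, which is possible because $d_i$ is odd.

The elements $n_i\in G$ fix the class of $\sigma$ and of every unramified twist of $\sigma_0$, which proves the assertions about $W$. We have $n_i^2\in L^1$. By Schur's lemma we can scale $\Xi_i$ so that the operator assigned to $n_i$ has square $\sigma^1(n_i^2)$. We make the same choices for all $i$ in one interval, and we let permutation matrices act by permuting tensor factors. The $n_i$ commute with each other and are permuted by the permutation matrices, and the same holds for their operators. Together with the conjugation action on $L^1$, these are the defining relations of the group $\mc N^1$ generated by $L^1$ and our representatives. So $\sigma^1$ extends to $\mc N^1$. Since $\mc N^1L=\mc N$ and $\mc N^1\cap L=L^1$, the restriction of $\ind_{\mc N^1}^{\mc N}\sigma^1$ to $L$ is $\Pi$.
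\end{proof}

\subsection{The Whittaker normalization} \
\label{par:Whittaker}

Let $S$ be the standard set of generators of $W$. It consists of the $s_\alpha$ with $\alpha=e_i-e_{i+1}$ inside an interval, and of the $s_\alpha$ with $\alpha=e_i$ and $i$ last in a self-dual interval. For $s_\alpha\in S$ and unitary $\sigma\in T^{s_\alpha}$ we define an involution $\iota_\alpha(\sigma)$ of $I_\alpha(\sigma)$.

If $x_\alpha(\sigma)>0$, we put $\iota_\alpha(\sigma)=1$. If $x_\alpha(\sigma)=0$, then $\alpha=e_i$. By the geometric lemma the commuting algebra of $I_\alpha(\sigma)$ has dimension at most two. So by Lemma \ref{lem:one}.b the unitary representation $I_\alpha(\sigma)$ has two inequivalent summands, and $\pm r_\alpha(\sigma)$ are its only non-scalar involutions. The Whittaker datum normalizes a self-intertwining operator of $I_\alpha(\sigma)$, and thereby assigns an enhancement of $\phi_\sigma$ to each summand, see \cite[\S 2.4]{Art} and \cite[\S 6.1]{Moe1}. On the Galois side the same two enhancements label the two modules at $\sigma$ of the Hecke algebra for $M_\alpha$, on which $s_\alpha$ acts by $1$ and by $-1$ \cite[Theorem 3.18]{AMS1}. We let $\iota_\alpha(\sigma)$ act on each summand by the corresponding sign.

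Both labellings are compatible with twisting by unitary elements of $X_\nr(M_\alpha)$, so $\iota_\alpha(\sigma)$ varies continuously along a wall. (Except for general (s)pin groups, $\rho_i$ and $\sigma_0$ are even constant along the wall.) This is the only property of the labellings that we use. We call an extension \emph{normalized} if
\begin{equation}\label{eq:norm}
r_\alpha(\sigma)=\iota_\alpha(\sigma)\qquad\text{for all } s_\alpha\in S\text{ and all unitary }\sigma\in T^{s_\alpha}.
\end{equation}
A normalized extension is positive, because every $\alpha$ with $s_\alpha\in W$ is $W$-conjugate to one of these roots. Formula \eqref{eq:induced} also applies to the sign changes in $S$. It shows that, where $x_\alpha(\sigma)=0$, condition \eqref{eq:norm} asks $\Phi$ to match the intertwining operators of $s_\alpha$ on the two sides. That is the normalization imposed in \cite[Proposition 4.6]{AMS2}.

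\begin{prop}\label{prop:norm}
\enuma{
\item A normalized extension exists.
\item Any two normalized extensions are conjugate by an element of $A^\times$.
}
\end{prop}
\begin{proof}
The base point from Paragraph \ref{par:ext} makes $T$ a torus $T_0\times(\C^\times)^k$. Here $T_0$ consists of the twists of $\sigma_0$, and the $i$-th coordinate $X_i$ parametrizes the twists of $\rho_i$. The group $W$ acts trivially on $T_0$. Permutations permute the $X_i$, and the $i$-th sign change sends $X_i$ to $Y/X_i$. The character $Y$ of $T_0$ records the variation of $\omega$ and depends only on the interval. If $s\in S$ belongs to $e_i-e_{i+1}$ or to $e_i$, then
\[
T^s=\ker\xi_s,\qquad\text{where }\xi_s=X_i/s(X_i).
\]

(a) Take any extension. On each wall of each $s_\alpha\in S$, the two sides of \eqref{eq:norm} differ by a constant sign. It suffices to find a cocycle $u\colon W\to A^\times$ such that $u_s$ has these signs as values on the walls of $s$, for every $s\in S$.

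A transposition has one wall. Its sign is the same throughout an interval, because the roots $e_i-e_{i+1}$ in it are conjugate. A sign change has the two walls $X_i=\pm\sqrt Y$ if $Y$ is the square of a character $\sqrt Y$, and one wall otherwise. A character of $W$ can take arbitrary signs on the transpositions and on the sign changes of each interval. So we only have to separate the two walls $X_i=\pm\sqrt Y$. As $j$ runs through the interval, the elements $(X_j/\sqrt Y)\,s_{e_j}$ of $A^\times\rtimes W$ are commuting involutions. They are permuted by the symmetric group of the interval and commute with the other factors of $W$. Hence there is a cocycle with $u_{s_{e_i}}=X_i/\sqrt Y$ that is trivial on the rest of $S$, and it separates the two walls.

(b) Two normalized extensions differ by a cocycle $u$ such that, for all $s\in S$, $u_s=1$ on the unitary points of $T^s$, and hence on $T^s$. A unit of $A$ is a scalar times a character, so $u_s=\xi_s^{p_s}$ for some integer $p_s$. With $i$ as above, let $f_s$ be the product of the $X_j$ with $j\leq i$ in the interval of $i$. Then $f_s/s(f_s)=\xi_s$, and all other elements of $S$ fix $f_s$. So $f=\prod_{s\in S}f_s^{p_s}$ satisfies $u_w=f/w(f)$ for $w\in S$, and therefore for all $w\in W$. This says that the two extensions are conjugate by $f$.
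\end{proof}

\subsection{Proof of Theorem \ref{thm:A}} \
\label{par:end}

\textbf{Parts (a), (c) and (d).} Suppose first that \eqref{eq:star} holds, as it does for all the groups $G^+$. By Theorem \ref{thm:iso} and Proposition \ref{prop:norm} there is an isomorphism $\mc H(\mf s^\vee)\to\mc H(\mf s)$ that is the identity on $A$ and satisfies the Whittaker normalization, and it is unique up to conjugation by $A^\times$.

In the remaining case $G$ is connected, and we obtain the isomorphism by restriction from $G^+$. Now $\sigma^+=\ind_L^{L^+}\sigma$ is irreducible for every $\sigma\in T$. These representations form one orbit $T^+$, with progenerator $\Pi^+$ and stabilizer $\mc N^+\supset\mc N$. The component of $\Pi^+|_L$ in the block of $T$ is finitely generated and projective, and
\[
\Hom_L(\Pi^+,\sigma)=\Hom_{L^+}(\Pi^+,\sigma^+)
\]
has dimension one. By \eqref{eq:rank} this component is isomorphic to $\Pi$. Take a normalized extension of $\Pi^+$. The group $\mc N$ preserves the component, so we get an extension of $\Pi$. It is well defined up to conjugation by $A^\times$, by Proposition \ref{prop:norm}.b and because $\mr{Aut}_L(\Pi)=A^\times$.

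The function $c_\alpha$ is the pullback of its analogue on $T^+$. Indeed, they have the same divisor by Lemma \ref{lem:Galois}, and by \eqref{eq:c} the limits of either one for $x\to\pm\infty$ are positive with product 1. Hence, for $s_\alpha\in W$, the operator $c_\alpha(r_\alpha-1)$ is the restriction of its analogue for $G^+$ to the direct summand $I_\alpha$, and so it is regular. By Lemma \ref{lem:one}.c our extension is positive. Theorem \ref{thm:iso}.a gives the isomorphism, canonical up to conjugation by $A^\times$.

In both cases the only other choice was the matching of $T$ with $T_{\mf s^\vee}$. That accounts for $\mr{Out}(\mc G)$ when $G\neq G^+$.

\textbf{Part (b).} By definition, the root system of $\mf s$ has one element for each $\alpha\in\Sigma$ such that $\mu^\alpha$ has a zero on $T$. By Lemma \ref{lem:j} these are the $\alpha$ for which $c_\alpha$ has a pole. Since $\lambda>0$, they are precisely the $\alpha$ with an element of $R$ over them. This gives a canonical bijection, which preserves positivity and is $W$-equivariant.

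\textbf{Part (e).} By \eqref{eq:gen}, the cross relation in the Bernstein presentation of $\mc H(\mf s^\vee)$ reads
\[
fN_{s_\beta}-N_{s_\beta}s_\beta(f)=(z^{\lambda(\beta)}-c_\alpha)(f-s_\beta(f)),\qquad f\in A.
\]
Reversing the products gives the same relation for $s_\beta(f)$. The quadratic relations, the braid relations and the relations with $\Gamma$ are also preserved if we reverse products and invert the elements of $W$. Hence $fN_w\mapsto N_{w^{-1}}f$ is an anti-automorphism. \qed

\medskip
\textbf{Remark.} Parts (a) and (e) identify the Bernstein block of $\mf s$ with the category of left $\mc H(\mf s^\vee,q_F^{1/2})$-modules. The local Langlands correspondence of \cite{AMS2} is the composition of this equivalence with the classification of irreducible modules in \cite[Theorem 3.18]{AMS1}.

\end{document}
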